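\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{agreement}{Agreement}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\av}[1]{\langle#1\rangle}
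\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{\mathrm{d}_\Gamma}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\qhdist}{k}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Degree-independent extension]{Degree-independent extension of functions with partially vanishing trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an open set $\Omega\subseteq\IR^d$ and a closed subset $D$ of its boundary. Bechtel, Brown, Haller-Dintelmann, and Tolksdorf extended the Sobolev spaces $\W^{k,p}_D(\Omega)$ up to a prescribed order, assuming a cigar condition together with a quasihyperbolic distance condition. We remove the quasihyperbolic condition, relax their condition on the components of $\Omega$, and obtain a single operator for all $k\geq0$ and $1\leq p<\infty$. For $1<q<\infty$ we moreover characterize, by a Poincar\'e and a Friedrichs inequality, all pairs $(\Omega,D)$ for which $\W^{1,q}_D(\Omega)$ admits extensions with local homogeneous estimates. Every such pair carries one extension operator for all $k\geq0$ and $q\leq p<\infty$. The characterization fails for $q=1$.
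\end{abstract}

\maketitle

\section{Introduction}

\noindent The variational treatment of a mixed boundary value problem on an open set $\Omega\subseteq\IR^d$ takes place in a space $\W^{k,p}_D(\Omega)$ of Sobolev functions that vanish on the Dirichlet part $D\subseteq\bd\Omega$ and are unconstrained on the Neumann part $\Gamma\coloneqq\bd\Omega\setminus D$. Embedding and interpolation results for these spaces are usually obtained by extending their elements to $\IR^d$.

For $D=\emptyset$, extension operators go back to Calder\'on~\cite{Calderon} and Stein~\cite{Stein} on Lipschitz domains and to Jones~\cite{Jones} on $(\eps,\delta)$-domains. Stein's operator does not depend on $k$, and Rogers~\cite{Rogers} achieved the same on $(\eps,\delta)$-domains. For $k=1$ and $p>1$, measure density together with a Poincar\'e inequality is sufficient for extendability~\cite{BS,GIZ}, and for domains it is necessary if $p\geq d$, see~\cite{Koskela,HKT,GIZ}. Recent first-order results for $D=\emptyset$ can be found in~\cite{FKM,GR,MM}.

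For general $D$, Brewster, Mitrea, Mitrea, and Mitrea~\cite{BMMM} localized Jones' theorem around $\cl\Gamma$. Localization preserves independence of $k$, see~\cite{EHR}, but it needs regular charts in a whole neighborhood of $\cl\Gamma$. The most general result that we know is due to Bechtel, Brown, Haller-Dintelmann, and Tolksdorf~\cite[Thm.~1.2]{BBHT}. They join nearby points of $\Omega$ by cigars which avoid $\Gamma$ but may cross $D$. They also require that these cigars stay at bounded quasihyperbolic distance from $\Omega$, and that the components of $\Omega$ adjacent to $\Gamma$ are not small. For each $k$ they then build an operator for the orders up to $k$. Fractional orders are treated in~\cite{Bechtel}.

This leaves three questions. Is the quasihyperbolic condition needed? Can the operator be made independent of $k$? Is there a condition that is necessary as well as sufficient? Our first theorem answers the first two.

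\begin{definition}
By an \emph{extension operator} we mean a linear map $E$ from $\L^1(\Omega)+\L^\infty(\Omega)$ to the measurable functions on $\IR^d$ such that $(Ef)|_\Omega=f$ for every $f$.
\end{definition}

\begin{theorem}\label{Thm: Geometric}
Let $\Omega\subseteq\IR^d$ be open, let $D\subseteq\bd\Omega$ be closed, and suppose that Assumption~\ref{Ass: Geometry} holds. Then there is one extension operator $E$ that maps $\W^{k,p}_D(\Omega)$ boundedly into $\W^{k,p}_D(\IR^d)$ for every integer $k\geq0$ and every $1\leq p<\infty$. Its norm is controlled by $d$, $k$, $p$, $\eps$, $\delta$, and $\sigma$.
\end{theorem}

Assumption~\ref{Ass: Geometry} consists of the cigar condition of~\cite{BBHT} and a non-degeneracy condition. The latter follows from the hypotheses of~\cite{BBHT}, and it follows from the cigar condition alone if $\Gamma$ is bounded.

The extensions $F$ of $f$ constructed in~\cite{BBHT} are also \emph{local and homogeneous} \cite[Thm.~10.2]{BBHT}, which means that
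\begin{align}\label{Eq: Local}
\|\nabla^\ell F\|_{\L^p(\B(x,r))}\leq C\|\nabla^\ell f\|_{\L^p(\B(x,Cr)\cap\Omega)}\qquad(x\in\bd\Omega,\ 0<r\leq1/C).
\end{align}
Our second theorem answers the third question for extensions of this kind, with no geometric hypothesis. The condition $(\mathrm P_q)$ is given in Definition~\ref{Def: Pq}. It asks for a Poincar\'e inequality on all small balls and for a Friedrichs inequality on those in which $\Omega$ has low density.

\begin{theorem}\label{Thm: Characterization}
Let $\Omega\subseteq\IR^d$ be open, let $D\subseteq\bd\Omega$ be closed, and let $1<q<\infty$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition $(\mathrm P_q)$ holds.
\item[(b)] There is $C\geq1$ such that every $f\in\W^{1,q}_D(\Omega)$ has an extension $F\in\W^{1,q}(\IR^d)$ satisfying~\eqref{Eq: Local} for $p=q$ and $\ell=0,1$.
\item[(c)] There are extension operators $E,E_0,E_1,\dots$ with the following properties for all $k\geq0$ and $q\leq p<\infty$. The operators $E$ and $E_m$, $m\geq k$, are bounded from $\W^{k,p}_D(\Omega)$ to $\W^{k,p}_D(\IR^d)$, and $E_m\to E$ in operator norm. For $\ell\leq k\leq m$, the extension $F=E_mf$ satisfies~\eqref{Eq: Local} with $C$ independent of $f\in\W^{k,p}_D(\Omega)$.
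\end{enumerate}
If $q>d$, then these are also equivalent to
\begin{enumerate}
\item[(d)] Every $f\in\W^{1,q}_D(\Omega)$ has an extension in $\W^{1,q}(\IR^d)$.
\end{enumerate}
\end{theorem}

The endpoint $p=q$ is included in (c), and the restriction $q>1$ is sharp by Example~\ref{Ex: q=1}. Already for $D=\emptyset$, the theorem yields degree-independent operators beyond the class of $(\eps,\delta)$-domains. We do not claim~\eqref{Eq: Local} for the limit $E$, we do not treat $p=\infty$, and for $q\leq d$ we do not characterize extendability without~\eqref{Eq: Local}.

\subsection*{Outline of the article}
Section~\ref{Sec: Geometry} contains the hypotheses, and Section~\ref{Sec: Comparison} compares them with those of~\cite{BBHT}. In Section~\ref{Sec: Chains} we derive a weighted form of $(\mathrm P_1)$ from Assumption~\ref{Ass: Geometry}. A dichotomy replaces the quasihyperbolic condition there: at each scale, either $\Omega$ contains a point far from $\Gamma$, or every point can be joined to a cube on which the zero extension vanishes.

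Section~\ref{Sec: Higher order} passes to higher derivatives. Section~\ref{Sec: Maximal} proves a maximal estimate, whose endpoint case adapts ideas of Wannebo~\cite{Wannebo}, Keith and Zhong~\cite{KZ}, and Eriksson-Bique~\cite{EB}. The operators are built in Section~\ref{Sec: Construction} by gluing local polynomial approximations, as in~\cite{Jones,Shvartsman,HKT,BBHT}. Like Stein and Rogers, we let the approximations draw on data from ever larger distances, but we use a short recursion in place of their kernels with vanishing moments. Section~\ref{Sec: Conclusion} concludes the proofs.

\subsection*{Notation}
We fix $d\geq2$ and assume $\emptyset\neq\Omega\neq\IR^d$. Functions are real-valued; the complex case follows by linearity. An open ball $B=\B(x,r)$ has radius $r_B=r$, and $tB\coloneqq\B(x,tr)$. We call $B$ \emph{admissible} if $x\in\cl\Omega$. We put $N_t(U)\coloneqq\{x:\dist(x,U)<t\}$ and $\dG\coloneqq\dist(\cdot,\Gamma)$, where the distance to the empty set is $\infty$. Further,
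\begin{align*}
\|g\|_{q,U}\coloneqq\|g\|_{\L^q(U\cap\Omega)},\qquad\av{g}_{q,B}\coloneqq|B|^{-1/q}\|g\|_{q,B}.
\end{align*}
The uncentered maximal operator $\MM$ acts on functions on $\Omega$ through their zero extensions. The polynomials of degree at most $m$ form the space $\PP_m$, and $\PP_{-1}\coloneqq\{0\}$. Curves are continuous images of compact intervals. Results in~\cite{BBHT} are numbered as in the arXiv version.

\section{Geometry and function spaces}\label{Sec: Geometry}

\subsection{Geometry}
Put $\Xi\coloneqq\IR^d\setminus\cl\Gamma$.

\begin{assumption}\label{Ass: Geometry}
There are $\eps,\delta,\sigma\in(0,1]$ with the following two properties. Any distinct $x,y\in\Omega$ with $|x-y|<\delta$ are joined by a curve $\gamma$ in $\Xi$ such that
\begin{align}\tag{CC}\label{CC}
\dG(z)\geq\eps\frac{|x-z||y-z|}{|x-y|}\qquad(z\in\gamma).
\end{align}
Any $x\in\Omega$ is joined to the sphere $\bd\B(x,\sigma)$ by a curve $\gamma$ in $\Xi$ such that
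\begin{align}\tag{EC}\label{EC}
\dG(z)\geq\sigma|x-z|\qquad(z\in\gamma).
\end{align}
\end{assumption}

We call these curves \emph{cigars} and \emph{escape curves}. Neither has to remain close to $\Omega$, and no bound on their length is assumed.

\begin{remark}\label{Rem: Hereditary}
If $(\Omega',D')$ satisfies Assumption~\ref{Ass: Geometry}, then so does every pair $(\Omega,D)$ with $\Omega\subseteq\Omega'$ and $\Gamma\subseteq\bd\Omega'\setminus D'$, since the same curves can be used.
\end{remark}

\subsection{Function spaces}
As in~\cite{BBHT}, $\C^\infty_D(\Omega)$ consists of all $f\in\C^\infty(\Omega)$ with $\dist(\supp f,D)>0$, and $\W^{k,p}_D(\Omega)$ is the closure of $\C_D^\infty(\Omega)\cap\W^{k,p}(\Omega)$ in $\W^{k,p}(\Omega)$. The same definitions apply with $\IR^d$ in place of $\Omega$. We write $f\in\W^{k,p}_{D,\loc}$ if $\chi f\in\W^{k,p}_D(\Omega)$ for all $\chi\in\C_c^\infty(\IR^d)$. This space contains $\W^{j,s}_D(\Omega)$ for $j\geq k$ and $s\geq p$.

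A $\W^{k,p}$ function that vanishes almost everywhere on some $N_t(D)$ belongs to $\W^{k,p}_D$. To see this, multiply its Meyers--Serrin approximations by a smooth function with bounded derivatives that is $0$ on $N_{t/3}(D)$ and $1$ outside $N_t(D)$. By approximation, $\W^{1,q}_{D,\loc}$ is therefore stable under multiplication by locally Lipschitz functions on $\IR^d$. For $q>1$, weak compactness shows in the same way that $\W^{1,q}_D(\Omega)$ is stable under truncations that fix $0$.

\begin{definition}\label{Def: Pq}
Let $1\leq q<\infty$. Condition $(\mathrm P_q)$ holds if there are $C_0,\kappa\geq1$, $\theta\in(0,1)$, and $r_0\in(0,1]$ such that, for all $u\in\W^{1,q}_D(\Omega)$ and all admissible balls $B$ of radius $r\leq r_0$,
\begin{align}
\min_{c\in\IR}\|u-c\|_{q,B}&\leq C_0\|r\nabla u\|_{q,\kappa B},\tag{P}\label{P}\\
\|u\|_{q,B}&\leq C_0\|r\nabla u\|_{q,\kappa B}\qquad\text{if }|B\cap\Omega|\leq\theta|B|.\tag{F}\label{F}
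\end{align}
Condition $(\mathrm P_1^*)$ is the stronger form of $(\mathrm P_1)$ in which $r\nabla u$ is replaced by $\min(r,\dG)\nabla u$. An admissible ball of any radius is \emph{thin} if $|B\cap\Omega|\leq\theta|B|$.
\end{definition}

By a cutoff, these inequalities extend to $u\in\W^{1,q}_{D,\loc}$. If $D=\emptyset$, then~\eqref{F} says that there are no small thin balls, which is the measure density condition.

\section{Comparison with earlier results and examples}\label{Sec: Comparison}

\noindent In~\cite[Ass.~2.1]{BBHT}, the cigars satisfy~\eqref{CC}, have length at most $\eps^{-1}|x-y|$, and obey
\begin{align}\tag{QHD}\label{QHD}
\qhdist_\Xi(z,\Omega)\leq K\qquad(z\in\gamma),
\end{align}
where $\qhdist_\Xi$ is the quasihyperbolic metric of $\Xi$. In addition, there is $\lambda>0$ such that
\begin{align}\tag{DC}\label{DC}
\diam(U)\geq\lambda\delta\quad\text{for each component $U$ of $\Omega$ with $\bd U\cap\Gamma\neq\emptyset$.}
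\end{align}
All of this persists when $\delta$ is decreased, so $\delta\leq1$ is no restriction.

\begin{proposition}\label{Prop: Comparison}
Suppose that~\eqref{CC} holds. If~\eqref{DC} holds, then so does~\eqref{EC}, with $\sigma=\sigma(\eps,\delta,\lambda)$. If $\Gamma$ is bounded, then~\eqref{EC} holds for some $\sigma$.
\end{proposition}

\begin{proof}
We first find $a\in(0,\delta/2]$ such that each $\xi\in\Gamma$ has some $y\in\Omega$ with $a\leq|\xi-y|\leq\delta/2$. If $\Gamma$ is bounded, cover $\cl\Gamma$ by finitely many of the open sets $\{\xi:1/n<|\xi-y|<\delta/2\}$, where $y\in\Omega$ and $n\geq1$. Under~\eqref{DC}, put $a\coloneqq\min(\lambda/3,1/2)\delta$ and pick $x\in\Omega$ with $|x-\xi|<\min(a,\dist(\xi,D))$. The segment from $x$ to $\xi$ leaves the component $U$ of $x$ through $\Gamma$. Hence $\diam(U)\geq3a$, and the connected set $U$ meets $\bd\B(\xi,a)$.

Now let $x\in\Omega$ and $\sigma\coloneqq\min(a/4,\eps/2)$. If $\dG(x)\geq a/2$, then any radius of $\B(x,\sigma)$ is an escape curve. Otherwise there is $y\in\Omega$ with $a/2<|x-y|<\delta$. Follow a cigar from $x$ to $y$ until it first meets $\bd\B(x,\sigma)$. On this arc $|y-z|\geq|x-y|/2$, so $\dG(z)\geq\frac\eps2|x-z|$.
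\end{proof}

Thus Theorem~\ref{Thm: Geometric} applies under the hypotheses of~\cite[Thm.~1.2]{BBHT}. By Remark~\ref{Rem: Hereditary} it also applies to the subsets of reference geometries in~\cite[Cor.~9.4]{BBHT}. This gives the higher-order version of that corollary, which was suggested in~\cite[Rem.~9.5]{BBHT}.

\begin{example}[Exterior cusp]
Let $\Omega\coloneqq\{x\in\IR^2:0<x_1<1,\ -x_1^2<x_2<0\}$ and $\Gamma\coloneqq(0,1)\times\{0\}$, compare~\cite[Ex.~9.6]{BBHT}. Assumption~\ref{Ass: Geometry} is inherited from the lower half-plane, but~\cite[Ass.~2.1]{BBHT} fails. Indeed, suppose it holds. The cigar from $(t,-t^2/2)$ to $(2t,-t^2/2)$ contains a point $z$ equidistant from both ends, and $\dG(z)\simeq|z|\simeq t$. By~\eqref{QHD} and the Gehring--Palka inequality~\cite{GP}
\[
\qhdist_\Xi(z,y)\geq\log\Bigl(1+\frac{|z-y|}{\min(\dG(z),\dG(y))}\Bigr),
\]
there is $y\in\Omega$ with $|y|\lesssim t\lesssim\dG(y)$. For small $t$ this contradicts $\dG(y)\leq|y|^2$.
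\end{example}

\begin{remark}
The interior cusp in~\cite[Ex.~3.7]{BBHT} admits no extension operator. This is consistent with Theorem~\ref{Thm: Geometric}, because it violates~\eqref{CC}. There $\Gamma=(0,\infty)\times\{0\}$, and $\Omega$ contains $(t,t^\alpha)$ and $(t,-2t^\alpha)$ with $\alpha>1$. A cigar between these points meets the negative axis in some $z$, where~\eqref{CC} gives $3t^\alpha|z|\geq\eps(t+|z|)^2\geq\eps t|z|$. This is false for small $t$.

Also, \eqref{EC} cannot simply be omitted. The set $\bigcup_{j\geq1}\B(3je_1,1/j)$ with $D=\emptyset$ satisfies~\eqref{CC}, but its space $\W^{1,p}$ does not embed into $\L^\infty$ for $p>d$.
\end{remark}

The next example satisfies $(\mathrm P_1)$, but not every element of $\W^{1,1}_D(\Omega)$ extends to $\W^{1,1}(\IR^2)$. By Proposition~\ref{Prop: Sufficiency} it has an extension operator for all $k\geq0$ and $p>1$. Hence Theorem~\ref{Thm: Characterization} covers sets that do not satisfy Assumption~\ref{Ass: Geometry}.

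\begin{example}[Failure at $q=1$]\label{Ex: q=1}
For $n\geq0$ and $j\in\IZ$ let $U_{n,j}\subseteq\IR^2$ be the open disc with center $2^{-n}(j,1)$ and radius $2^{-n}/20$. The discs $3U_{n,j}$ are disjoint. Put
\[
\Omega_+\coloneqq\{x_2>0\}\setminus\bigcup\cl{2U_{n,j}},\quad\Omega\coloneqq\Omega_+\cup\bigcup U_{n,j},\quad D\coloneqq\{x_2=0\}\cup\bigcup\bd U_{n,j}.
\]
To check $(\mathrm P_1)$ with $\theta=1/5$, let $B=\B(x,r)$ be admissible and $u\in\C^\infty_D(\Omega)\cap\W^{1,1}(\Omega)$. If $r<x_2/100$, then $B\cap\Omega$ is either $B$ or the part of $B$ on one side of a circle of radius greater than $4r$, with $x$ in the closure of that side. Then $B$ is not thin and~\eqref{P} is classical.

Let $r\geq x_2/100$. Extend $u|_{\Omega_+}$ into each $2U_{n,j}$ so that the $\L^1$ norm of the gradient there is controlled by that on $3U_{n,j}\setminus2U_{n,j}$, and extend it by zero to the lower half-plane. Extend $u|_{\bigcup U_{n,j}}$ by zero. Both functions belong to $\W^{1,1}_\loc(\IR^2)$ and vanish on a fixed portion of $200B$. Poincar\'e's inequality on $200B$ gives $\|u\|_{1,B}\lesssim r\|\nabla u\|_{1,\kappa B}$ for an absolute constant $\kappa$.

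Now fix $\chi\in\C_c^\infty(\IR^2)$ with $\chi=1$ on $[-1,2]^2$, and let
\[
f_N(x)\coloneqq\one_{\Omega_+}(x)\chi(x)\min\bigl(1,\max(0,2^{N+2}x_2-1)\bigr).
\]
This sequence is bounded in $\W^{1,1}_D(\Omega)$. For $n\leq N$ and $0\leq j<2^n$, any extension $F$ of $f_N$ is $0$ on $U_{n,j}$ and $1$ on $3U_{n,j}\setminus\cl{2U_{n,j}}$. Hence $\|\nabla F\|_{\L^1(\IR^2)}\gtrsim\sum_{n\leq N}2^n2^{-n}\geq N$. By the open mapping theorem, some element of $\W^{1,1}_D(\Omega)$ has no extension.
\end{example}

\section{Chains of cubes and a weighted Poincar\'e inequality}\label{Sec: Chains}

\noindent In this section Assumption~\ref{Ass: Geometry} is in force, and implicit constants depend on $d$, $\eps$, and $\sigma$. If $\Gamma\neq\emptyset$, we use the closed Whitney cubes $Q$ of $\Xi$ and their dilates $Q^*\coloneqq\frac98Q$, see~\cite[Ch.~VI]{Stein}. The cubes $Q^*$ lie in $\Xi$ and have bounded overlap, $\dG\simeq\diam(Q)$ on $Q^*$, and $|Q^*\cap R^*|\gtrsim|Q|$ whenever $Q$ and $R$ intersect. For John domains and $D=\emptyset$, inequalities like the following are known, see~\cite{Hurri,DD}; Step~1 below is the usual argument for them.

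\begin{proposition}\label{Prop: P1}
Condition $(\mathrm P_1^*)$ holds with $r_0\leq\sigma$ and with constants depending only on $d$, $\eps$, $\delta$, and $\sigma$.
\end{proposition}

\begin{proof}
By density we may take $u\in\C^\infty_D(\Omega)\cap\W^{1,1}(\Omega)$. Since $\bd\Omega\cap\Xi\subseteq D$, its zero extension $v$ is smooth on $\Xi$. Let $B=\B(x,r)$ be admissible with $r\leq r_0\leq\sigma$. We will choose $\theta\leq1/2$. If $\dG(x)\geq2r$, then both inequalities follow from Poincar\'e's inequality for $v$ on $B$. So let $\dG(x)<2r$. Then $\dG\leq(\kappa+2)r$ on $\kappa B$, and it suffices to estimate against
\[
J\coloneqq\int_{\kappa B\cap\Omega}|\nabla u|\,\dG.
\]

\textbf{Step 1}: \emph{Chains}. Let $\gamma$ be a curve in $\Xi$ that stays within distance $\lesssim r$ of $x$. Let $y$ be its initial point, and let $Q$ and $R$ be Whitney cubes containing its initial and its terminal point. Among the cubes meeting $\gamma$ there are distinct cubes $Q=S_1,\dots,S_n=R$ such that consecutive ones intersect. For $\kappa$ large enough, all $S_i^*$ lie in $\kappa B$. Write $v_S$ for the mean of $v$ over $S^*$. Poincar\'e's inequality on each $S_i^*$ and bounded overlap give
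\[
|v_Q-v_R|\lesssim\int_{\bigcup_iS_i^*}|\nabla v|\,\dG^{1-d}.
\]
In particular,
\begin{align}\label{Eq: Short chain}
|v_Q-v_R|\lesssim r^{-d}J\qquad\text{if }\dG\gtrsim r\text{ on }\gamma.
\end{align}
If instead $\dG(\zeta)\gtrsim|\zeta-y|$ for $\zeta\in\gamma$, then the same holds for $\zeta\in\bigcup_iS_i^*$. We add the classical bound $|v(y)-v_Q|\lesssim\int_{Q^*}|\nabla v(\zeta)||\zeta-y|^{1-d}\,\mathrm d\zeta$ and get, for large $\kappa$,
\begin{align}\label{Eq: Carrot}
|v(y)-v_R|\lesssim I(y)\coloneqq\int_{\{\zeta\in\kappa B\cap\Omega\,:\,|\zeta-y|\leq\kappa\dG(\zeta)\}}\frac{|\nabla u(\zeta)|}{|\zeta-y|^{d-1}}\,\mathrm d\zeta.
\end{align}
Fubini's theorem shows $\int_{\IR^d}I\lesssim J$.

\textbf{Step 2}: \emph{The dichotomy}. For $y\in B\cap\Omega$, stop an escape curve when it first meets $\bd\B(y,r)$, and let $R_y$ be a Whitney cube containing the terminal point. At this point $\sigma r\leq\dG\leq4r$. If every $R_y^*$ misses $\Omega$, then $v_{R_y}=0$ for all $y$. In this case~\eqref{Eq: Carrot} yields $\|u\|_{1,B}\lesssim J$, which proves both inequalities.

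Otherwise there is $y_*\in\Omega$ with $\dG(y_*)\simeq r$ and $|y_*-x|\lesssim r$. Let $R$ be a Whitney cube containing $y_*$. If $r_0/\delta$ is small, then each $y\in B\cap\Omega\setminus\{y_*\}$ is joined to $y_*$ by a cigar $\gamma_y$. For $\zeta\in\gamma_y$ we have $\dG(\zeta)\geq\frac\eps2\min(|\zeta-y|,|\zeta-y_*|)$. If the minimum is $|\zeta-y_*|$, then we also use $\dG(\zeta)\geq\dG(y_*)-|\zeta-y_*|$ to find $\dG(\zeta)\gtrsim r+|\zeta-y_*|$. In either case
\begin{align}\label{Eq: Cigar is carrot}
\dG(\zeta)\gtrsim|\zeta-y|\qquad(\zeta\in\gamma_y).
\end{align}
Moreover, if $|\zeta-y|\geq3r$, then $\dG(\zeta)\leq2|\zeta-y|$, and~\eqref{CC} forces $|\zeta-y_*|\leq2|y-y_*|/\eps$. So $\gamma_y$ stays within distance $\lesssim r$ of $x$, and~\eqref{Eq: Carrot} gives $\|u-v_R\|_{1,B}\lesssim J$.

\textbf{Step 3}: \emph{Thin balls}. It remains to show $|v_R|\lesssim r^{-d}J$ if $B$ is thin and $y_*$ exists. Pick $y\in\frac14B\cap\Omega\setminus\{y_*\}$, and let $z$ be the last point of $\gamma_y$ in the closure of $\B(y,r/4)$. On the arc from $z$ to $y_*$ we have $\dG\gtrsim r$, either because the arc is the single point $y_*$ or by~\eqref{Eq: Cigar is carrot}. A Whitney cube $Q\ni z$ thus has diameter $\simeq r$. As $z\in\frac12B$, we get $|Q^*\cap B|\geq c|B|$ with $c=c(d,\eps,\sigma)\in(0,1]$. Put $\theta\coloneqq c/2$. If $B$ is thin, then $v$ vanishes on a fixed portion of $Q^*$, so $|v_Q|\lesssim r^{-d}J$ by Poincar\'e's inequality. Now apply~\eqref{Eq: Short chain}.
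\end{proof}

We also need a standard porosity estimate.

\begin{lemma}\label{Lem: Porosity}
Let $B$ be a ball of radius $r\leq\sigma$, let $0<\eta<1$, and put $Z\coloneqq\{y\in B\cap\Omega:\dG(y)\leq\eta r\}$. Then $|Z|\lesssim|B|/\log(1/\eta)$.
\end{lemma}

\begin{proof}
For $\eta r\leq t\leq r$ let $Y_t\coloneqq\{\zeta\in3B:\sigma t/2\leq\dG(\zeta)\leq3t\}$. An escape curve of $y\in Z$ contains a point $z$ with $|z-y|=t$, and $\B(z,\sigma t/2)\subseteq Y_t\cap\B(y,2t)$. Integration over $y\in Z$ gives $|Z|\lesssim|Y_t|$. The sets $Y_t$ with $t=(\sigma/7)^jr$, $j\geq0$, are disjoint subsets of $3B$, and the claim follows by summation.
\end{proof}

\section{Higher-order estimates}\label{Sec: Higher order}

\noindent In this section we assume either $(\mathrm P_q)$ and put $w_r\coloneqq r$, or we assume $(\mathrm P_1^*)$ and put $q\coloneqq1$ and $w_r\coloneqq\min(r,\dG)$.

\begin{agreement}
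From now on, implicit constants may depend on $d$, $k$, $p$, $q$, and the constants in Definition~\ref{Def: Pq}. Unless we say otherwise, they may also depend on the parameters $A$ and $\Lambda$ introduced below.
\end{agreement}

\begin{definition}
Let $B$ be an admissible ball of radius $r$. It is \emph{inactive} if it is thin, or if $2B\cap\Gamma=\emptyset$ and $|B\setminus\Omega|\geq16^{-d}|B|$. Otherwise it is \emph{active}. It is \emph{$A$-grounded} if $r\leq r_0$ and
\[
\|u\|_{q,B}\leq A\|w_r\nabla u\|_{q,\kappa B}\qquad(u\in\W^{1,q}_D(\Omega)).
\]
\end{definition}

There is $A_0\geq2C_0$ such that all inactive balls of radius $r\leq r_0$ are $A_0$-grounded. For thin balls this is~\eqref{F}. For the others, $w_r=r$ on $B$, and the zero extension of $u$ belongs to $\W^{1,q}(B)$ and vanishes on a fixed portion of $B$. We always take $A\geq A_0$.

Since $\W^{1,q}_{D,\loc}$ need not contain the polynomials, we cannot iterate~\eqref{P} in the usual way. We apply it to the coefficients of Taylor polynomials instead. For $k\geq1$, $f\in\W^{k,q}_{D,\loc}$, $x\in\IR^d$, and $|\alpha|<k$ put
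\begin{align}\label{Eq: Taylor coefficients}
u_\alpha(y)\coloneqq\sum_{|\beta|<k-|\alpha|}\partial^{\alpha+\beta}f(y)\frac{(x-y)^\beta}{\beta!}.
\end{align}
Then $u_\alpha\in\W^{1,q}_{D,\loc}$ and
\begin{align}\label{Eq: Taylor}
f(y)=\sum_{|\alpha|<k}u_\alpha(y)\frac{(y-x)^\alpha}{\alpha!},\qquad|\nabla u_\alpha(y)|\lesssim|x-y|^{k-1-|\alpha|}|\nabla^kf(y)|.
\end{align}
For the identity, expand the Taylor polynomial of $f$ at $y$ around $x$ and evaluate it at $y$. For the estimate, note that the derivative of~\eqref{Eq: Taylor coefficients} telescopes.

\begin{lemma}\label{Lem: Higher order}
Let $k\geq1$ and $f\in\W^{k,q}_{D,\loc}$, and let $B$ be admissible with radius $r\leq r_0$. Then
\begin{align}\label{Eq: Higher P}
\inf_{P\in\PP_{k-1}}\|f-P\|_{q,B}\lesssim r^{k-1}\|w_r\nabla^kf\|_{q,\kappa B}.
\end{align}
If $B$ is $A$-grounded and $1\leq t\leq r_0/r$, then
\begin{align}\label{Eq: Higher F}
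\|f\|_{q,tB}\lesssim t^d(tr)^{k-1}\|w_{tr}\nabla^kf\|_{q,\kappa tB}.
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{Eq: Taylor}, with $x$ the center of $B$, both claims follow from the case $k=1$ applied to the functions $u_\alpha$. So let $k=1$. Then~\eqref{Eq: Higher P} is~\eqref{P}, and~\eqref{Eq: Higher F} follows from~\eqref{F} if $tB$ is thin. If $tB$ is not thin, then there is an $A$-grounded ball $B'=t'B$ with $1\leq t'\leq t$ and $|B'\cap\Omega|\geq\theta|B'|$. Indeed, take $B'=B$ if $B$ is not thin, and otherwise choose $t'$ by continuity so that equality holds. Let $c$ be the minimizer in~\eqref{P} for $tB$. Then
\[
|c|(\theta|B|)^{1/q}\leq\|f\|_{q,B'}+\|f-c\|_{q,tB}\leq(A+C_0)\|w_{tr}\nabla f\|_{q,\kappa tB}.
\]
Insert this into $\|f\|_{q,tB}\leq\|f-c\|_{q,tB}+|c||tB|^{1/q}$.
\end{proof}

Fix $k\geq0$ and $\Lambda\geq1$. We say that an admissible ball $B$ is of \emph{zero type} if $r_B\geq1$ or if $B$ contains an inactive ball of radius at least $r_B/\Lambda$. Put
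\[
\omega_k(f,B)\coloneqq\inf_{P\in\PP_{k-1}}\av{f-P}_{1,B},\qquad
\Theta(f,B)\coloneqq r_B^{-k}\begin{cases}\av{f}_{1,B},&B\text{ of zero type},\\ \omega_k(f,B),&\text{otherwise.}\end{cases}
\]
A ball $B$ of radius $r$ lies in $\B(x',2r)$ for each $x'\in B$. Hence Lemma~\ref{Lem: Higher order} gives, for $k\geq1$,
\begin{align}\label{Eq: Theta}
\Theta(f,B)\lesssim r^{-1}\av{w_r\nabla^kf}_{q,3\kappa B}\qquad(r=r_B\leq r_0/2).
\end{align}
With $w_r=r$ this is trivially true for $k=0$ as well.

\section{Self-improvement and a maximal estimate}\label{Sec: Maximal}

\noindent Throughout this section we assume $(\mathrm P_q)$ and use $w_r=r$. For $0<\rho\leq\infty$ consider the following variant of Calder\'on's sharp maximal function:
\[
f^\sharp_\rho(y)\coloneqq\sup\{\Theta(f,B):B\text{ admissible},\ y\in B,\ r_B\leq\rho\}.
\]
Here and below, $\sup\emptyset\coloneqq0$.

\begin{proposition}\label{Prop: Maximal}
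Let $q\leq p<\infty$ and $p>1$. There is $C\geq1$ such that all $f\in\W^{k,p}_D(\Omega)$ satisfy $\|f^\sharp_\infty\|_{\L^p(\IR^d)}\leq C\|f\|_{\W^{k,p}(\Omega)}$ and
\[
\|f^\sharp_\rho\|_{\L^p(\B(x,\rho))}\leq C\|\nabla^kf\|_{p,\B(x,C\rho)}\qquad(x\in\IR^d,\ 0<\rho\leq1/C).
\]
\end{proposition}

For $p>q$ this follows at once from~\eqref{Eq: Theta}, and only that case is used for Theorem~\ref{Thm: Geometric}. The next three lemmas prepare the case $p=q$, so they assume $q>1$. They involve the lower semicontinuous potential
\[
V_\rho(y)\coloneqq\sup\{r_B^{-1}:B\text{ is $A$-grounded},\ r_B\leq\rho,\ y\in3\Lambda B\}.
\]

\subsection*{A Hardy inequality}
We use Wannebo's device~\cite{Wannebo} of inserting a small power of a weight and absorbing. A distance function cannot serve as the weight, because grounded balls may occur at some scales and not at others. Our weight counts the scales at which they do occur.

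\begin{lemma}\label{Lem: Hardy}
Let $k\geq1$. There is $C\geq1$ such that, for $f\in\W^{k,q}_{D,\loc}$, $x\in\IR^d$, and $0<\rho\leq1/C$,
\[
\|V_\rho^kf\|_{q,\B(x,\rho)}\leq C\|\nabla^kf\|_{q,\B(x,C\rho)}.
\]
\end{lemma}

\begin{proof}
Put $\rho_1\coloneqq11\kappa\Lambda\rho$, $\rho_2\coloneqq9\kappa\rho_1$, $\rho_3\coloneqq9\kappa\rho_2$, and $B_i\coloneqq\B(x,\rho_i)$. We assume $\rho_3\leq r_0$. For $n\geq0$ let $t_n\coloneqq2^{-n}\rho$, and let $Z_n$ be the set of centers of all $A$-grounded balls $B$ with $t_n/2<r_B\leq t_n$ for which $3\Lambda B$ meets $\B(x,\rho)$. Then $Z_n\subseteq\B(x,4\Lambda\rho)$.

\textbf{Step 1}: \emph{Reduction to first order}. For $t_n\leq t\leq r_0/2$ and $v\in\W^{j,q}_{D,\loc}$ we have
\begin{align}\label{Eq: H1}
\|v\|_{q,N_t(Z_n)}\lesssim(t/t_n)^dt^j\|\nabla^jv\|_{q,N_{2\kappa t}(Z_n)}.
\end{align}
This is trivial for $j=0$. Otherwise, let $z$ run through a maximal $t$-separated subset of $Z_n$, apply~\eqref{Eq: Higher F} on the balls $\B(z,2t)$, and use the bounded overlap of their $\kappa$-dilates. On $\B(x,\rho)$ we have $V_\rho^{kq}\lesssim\sum_nt_n^{-kq}\one_{N_{3\Lambda t_n}(Z_n)}$. By~\eqref{Eq: H1} with $j=k-1$, it therefore suffices to show
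\begin{align}\label{Eq: H goal}
\sum_nt_n^{-q}\|u\|^q_{q,N_{6\kappa\Lambda t_n}(Z_n)}\lesssim\|\nabla u\|^q_{q,B_3}\qquad(u\in\W^{1,q}_{D,\loc}).
\end{align}

\textbf{Step 2}: \emph{One scale}. Put $\nu\coloneqq(d+1)q$ and fix $M\geq1$ so large that $\tau\coloneqq(M+\nu)/(Mq)<1$. Let $a_n\coloneqq(1+\dist(\cdot,Z_n)/t_n)^{-M}$, so that $a_n=0$ if $Z_n=\emptyset$. We claim
\begin{align}\label{Eq: H2}
\int_{B_1\cap\Omega}|v|^q(a_n^\tau/t_n)^q\lesssim\int_{B_2\cap\Omega}|\nabla v|^qa_n\qquad(v\in\W^{1,q}_{D,\loc}).
\end{align}
Let $Z_n\neq\emptyset$. On $B_1$ we have $a_n^{\tau q}\lesssim\sum_i2^{-i(M+\nu)}\one_{N_{2^it_n}(Z_n)}$, where the sum runs over all $i\geq0$ with $2^it_n\leq4\rho_1$. For these $i$ the set $N_{2^{i+1}\kappa t_n}(Z_n)$ lies in $B_2$, and $\sum_i2^{-iM}\one_{N_{2^{i+1}\kappa t_n}(Z_n)}\lesssim a_n$. So~\eqref{Eq: H2} follows from~\eqref{Eq: H1} with $j=1$.

\textbf{Step 3}: \emph{The weight}. Fix $N\geq0$ and $0<\beta\leq1$. The constants below depend on neither. Put
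\[
S\coloneqq\max_{0\leq n\leq N}a_n^\tau/t_n,\qquad v_n\coloneqq\exp\Bigl(-\beta\sum_{n<j\leq N}a_j\Bigr)\quad(-1\leq n\leq N).
\]
Then
\begin{align}\label{Eq: H3}
\sum_{n=0}^Na_nv_n^q\leq\frac2\beta,\qquad|\nabla v_n|\lesssim\beta Sv_n,\qquad S^q\lesssim\sum_{n=0}^Nv_n^q(a_n^\tau/t_n)^q.
\end{align}
The first bound follows by summing $v_n-v_{n-1}\geq\beta a_nv_n/2$. For the second, we have $|\nabla a_j|\leq Ma_j/t_j$ and $a_j\leq\min(1,(St_j)^{1/\tau})$. Splitting the sum at $t_j=1/S$ and using $\tau<1$ gives $\sum_{j\leq N}a_j/t_j\lesssim S$. For the third, let $n$ attain the maximum defining $S$ at a given point. Then $S\leq1/t_n$ there, so $a_j\leq2^{n-j}$ for $n<j\leq N$, and $v_n\geq\exp(-1)$.

Apply~\eqref{Eq: H2} to $v=uv_n$, sum over $n$, and use~\eqref{Eq: H3}. This gives
\begin{align}\label{Eq: H4}
\|Su\|^q_{q,B_1}\lesssim\beta^{-1}\|\nabla u\|^q_{q,B_2}+\beta^{q-1}\|Su\|^q_{q,B_2}.
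\end{align}

\textbf{Step 4}: \emph{Absorption}. Outside $B_1$ we have $\dist(\cdot,Z_n)\geq\rho$ and hence $a_n^{\tau q}\leq2^{-n(M+\nu)}$. If $Z_n\neq\emptyset$, then~\eqref{Eq: H1} with $t=2\rho_2$ gives $\|u\|^q_{q,B_2}\lesssim2^{n\nu}t_n^q\|\nabla u\|^q_{q,B_3}$. Summing over these $n$ yields $\|Su\|_{q,B_2\setminus B_1}\lesssim\|\nabla u\|_{q,B_3}$. Since $S$ is bounded and $q>1$, a small fixed $\beta$ in~\eqref{Eq: H4} now leads to $\|Su\|_{q,B_1}\lesssim\|\nabla u\|_{q,B_3}$.

Finally, $N_{6\kappa\Lambda t_n}(Z_n)$ lies in $B_1$, and $a_n\gtrsim1$ on this set. A geometric sum is comparable to its largest term, so $\sum_{n\leq N}t_n^{-q}\one_{N_{6\kappa\Lambda t_n}(Z_n)}\lesssim S^q\one_{B_1}$. Letting $N\to\infty$ proves~\eqref{Eq: H goal}.
\end{proof}

\subsection*{Lowering the exponent}
We want to average Lipschitz truncations as Keith and Zhong~\cite{KZ} do, combined with an absorption argument like that of~\cite{EB}. The truncations do not vanish on $D$, so~\eqref{P} does not apply to them. The following lemma is a substitute.

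\begin{lemma}\label{Lem: Approximate P}
Let $B$ be admissible with radius $r\leq r_0$, and suppose that $B$ is not $A$-grounded. If $h$ is $L$-Lipschitz on $\IR^d$, then
\[
\omega_1(h,B)\lesssim r\av{\nabla h}_{q,\kappa B}+rL/A,
\]
with a constant independent of $A$.
\end{lemma}

\begin{proof}
There is $u\in\W^{1,q}_D(\Omega)$ with $\|u\|_{q,B}>Ar\|\nabla u\|_{q,\kappa B}$. As $A\geq2C_0$, the minimizer $c$ in~\eqref{P} satisfies $|c||B|^{1/q}>\frac A2r\|\nabla u\|_{q,\kappa B}$. Hence $c\neq0$, and $\eta\coloneqq\min(1,\max(0,u/c))\in\W^{1,q}_D(\Omega)$ satisfies
\[
\av{1-\eta}_{q,B}+r\av{\nabla\eta}_{q,\kappa B}\lesssim1/A.
\]
We may assume that $h$ vanishes at the center of $B$, so that $|h|\leq\kappa rL$ on $\kappa B$. Write $h=\eta h+(1-\eta)h$ and apply~\eqref{P} to $\eta h$.
\end{proof}

\begin{lemma}\label{Lem: Self-improvement}
There are $s\in(1,q)$ and $A\geq A_0$ such that
\[
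\omega_1(u,B_0)\lesssim r_{B_0}\av{|\nabla u|+V_\rho|u|}_{s,4\kappa B_0}
\]
for all $u\in\W^{1,q}_{D,\loc}$ and all admissible $B_0$ with $\rho\coloneqq2r_{B_0}\leq r_0$.
\end{lemma}

\begin{proof}
Let $s\coloneqq q-1/N>1$, with a large integer $N$ to be chosen, and let $0<\eta<1$. Until $N$ and $A$ are fixed, implicit constants are independent of $N$, $A$, and $\eta$. Put $g\coloneqq|\nabla u|+V_\rho|u|$. Since $V_\rho\leq V_t+1/t$ for $t>0$, Lemma~\ref{Lem: Hardy} shows that $g^q$ is integrable on bounded subsets of $\Omega$. For admissible $B$ define
\[
\GG(B)\coloneqq\av{g}_{s,2\kappa B}+\eta\av{\nabla u}_{q,2\kappa B}.
\]
Let $c_B\coloneqq0$ if $B$ is thin, and let $c_B$ be a median of $u$ on $B\cap\Omega$ otherwise. In the second case $|c_B-c|\leq\frac2\theta\av{u-c}_{1,B}$ for all $c\in\IR$. A \emph{pair} consists of admissible balls $B'\subseteq B$ with $r_B=2r_{B'}\leq\rho$. Let $K$ be the least constant such that
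\[
|c_B-c_{B'}|\leq Kr_B\GG(B)\qquad\text{for all pairs.}
\]

\textbf{Step 1}: \emph{$K$ is finite}. If $B$ or $B'$ is $A$-grounded, then $V_\rho\geq1/r_B$ on $B$, because $B\subseteq3B'$. Hence
\begin{align}\label{Eq: Grounded pair}
|c_B|+|c_{B'}|\lesssim\av{u}_{1,B}\lesssim r_B\GG(B).
\end{align}
Otherwise neither ball is thin, and~\eqref{P} gives $|c_B-c_{B'}|\lesssim\omega_1(u,B)\lesssim\eta^{-1}r_B\GG(B)$.

\textbf{Step 2}: \emph{Truncations}. Fix a pair in which neither ball is $A$-grounded, and put $r\coloneqq r_B$ and $\mu\coloneqq\GG(B)$. By Step~1 we may assume $\mu>0$. For $y\in\kappa B\cap\Omega$ let $G(y)\coloneqq\sup_{t\leq r/2}\GG(\B(y,t))$. Then $|\nabla u|\leq G$ almost everywhere. Let $X_i$ be the set of Lebesgue points of $u$ in $\kappa B\cap\Omega$ at which $G\leq2^i\mu$, and let $Y_i\coloneqq(\kappa B\cap\Omega)\setminus X_i$. All averages in $G$ are taken over subsets of $2\kappa B$. So the weak type $(1,1)$ bound for $\MM$ gives
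\begin{align}\label{Eq: Bad set}
|Y_i|\lesssim2^{-is}|B|\qquad(i\geq0).
\end{align}

Let $\tilde u$ be the truncation of $u$ to the interval between $c_B$ and $c_{B'}$. We claim that $\tilde u$ is $8K2^i\mu$-Lipschitz on $X_i$. Let $y,z\in X_i$ be distinct and $t\coloneqq2|y-z|$. If $t>r/2$, use that the interval has length at most $Kr\mu$. If $t\leq r/2$, telescope along the two sequences
\begin{align*}
&\B(y,t)\supseteq\B(y,t/2)\supseteq\B(y,t/4)\supseteq\cdots,\\
&\B(y,t)\supseteq\B(z,t/2)\supseteq\B(z,t/4)\supseteq\cdots.
\end{align*}
These balls eventually lie in $\Omega$, and their medians tend to $u(y)$ and $u(z)$. Thus $|u(y)-u(z)|\leq4tK2^i\mu$, as claimed.

Extend $\tilde u|_{X_i}$ to a function $h_i$ on $\IR^d$ with the same Lipschitz constant, and put $h\coloneqq\frac1N\sum_{i=N+1}^{2N}h_i$. Almost everywhere on $X_i$ we have $|\nabla h_i|=|\nabla\tilde u|\leq2^i\mu$. Consequently,
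\[
|\nabla h|\leq4^N\mu+\frac{8K\mu}N\sum_{i=N+1}^{2N}2^i\one_{Y_i}\qquad\text{a.e.\ on }\kappa B\cap\Omega.
\]
The $q$th power of the last sum is at most $2^q\sum_i2^{iq}\one_{Y_i}$, and $2^{i(q-s)}\leq4$. So~\eqref{Eq: Bad set} yields
\[
\av{\nabla h}_{q,\kappa B}\lesssim(4^N+KN^{1/q-1})\mu.
\]

\textbf{Step 3}: \emph{Absorption}. The function $\tilde u$ takes each of the values $c_B$ and $c_{B'}$ on a subset of $B\cap\Omega$ of measure at least $2^{-d-1}\theta|B|$. It agrees with $h$ on $X_{N+1}$. For large $N$, \eqref{Eq: Bad set} therefore implies $|c_B-c_{B'}|\lesssim\omega_1(h,B)$. Apply Lemma~\ref{Lem: Approximate P} with $L=8K4^N\mu$. Together with~\eqref{Eq: Grounded pair} for the remaining pairs, we obtain
\[
K\lesssim4^N+K\bigl(N^{1/q-1}+4^N/A\bigr).
\]
Choose first $N$ and then $A$ so large that the last term can be absorbed. Then $K$ is bounded independently of $\eta$. Letting $\eta\to0$ gives $|c_B-c_{B'}|\lesssim r_B\av{g}_{s,2\kappa B}$ for all pairs.

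For a Lebesgue point $y\in B_0\cap\Omega$, telescope along $2B_0\supseteq\B(y,\rho/2)\supseteq\B(y,\rho/4)\supseteq\cdots$ to get
\[
|u(y)-c_{2B_0}|\lesssim\rho\,\MM(g^s\one_{4\kappa B_0})(y)^{1/s}.
\]
Since $s>1$, Kolmogorov's inequality allows us to average this over $B_0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop: Maximal}]
It suffices to prove the local estimate. Indeed, for a fixed small $\rho$ we have $f^\sharp_\infty\leq f^\sharp_\rho+\rho^{-k}\MM f$, and we can sum over a covering of $\IR^d$ by balls of radius $\rho$.

Let $B$ be admissible with radius $r\leq\rho$, and suppose that $B$ meets $\B(x,\rho)$. Then $4\kappa B\subseteq U\coloneqq\B(x,6\kappa\rho)$. On $\B(x,\rho)$ we thus have $f^\sharp_\rho\leq\MM(f\one_U)$ if $k=0$, and $f^\sharp_\rho\lesssim\MM(|\nabla^kf|^q\one_U)^{1/q}$ in general by~\eqref{Eq: Theta}. This settles the cases $k=0$ and $p>q$.

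Let $k\geq1$ and $p=q$. Take $s$ and $A$ from Lemma~\ref{Lem: Self-improvement} and put $g\coloneqq\sum_{j=0}^kV_{6\kappa\rho}^{k-j}|\nabla^jf|$. If $B$ is of zero type, then $V_\rho\geq1/r$ on $B$, so $\Theta(f,B)\leq\av{g}_{1,B}$. Otherwise we use~\eqref{Eq: Taylor coefficients} and~\eqref{Eq: Taylor} at the center of $B$. As $V_{2r}$ is either $0$ or at least $1/(2r)$, we have $r^{|\alpha|+1}(|\nabla u_\alpha|+V_{2r}|u_\alpha|)\lesssim r^kg$ on $4\kappa B\cap\Omega$. Lemma~\ref{Lem: Self-improvement} gives
\[
\omega_k(f,B)\leq\sum_{|\alpha|<k}r^{|\alpha|}\omega_1(u_\alpha,B)\lesssim r^k\av{g}_{s,4\kappa B}.
\]
Hence $f^\sharp_\rho\lesssim\MM(g^s\one_U)^{1/s}$ on $\B(x,\rho)$. We conclude by the boundedness of $\MM$ on $\L^{q/s}$ and by Lemma~\ref{Lem: Hardy}, applied to the derivatives of $f$.
\end{proof}

\section{Construction of the extension operators and exterior estimates}\label{Sec: Construction}

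\begin{agreement}\label{Ag: Situations}
We work in one of two situations.
\begin{enumerate}
\item[(I)] Condition $(\mathrm P_q)$ holds, $1\leq q\leq p<\infty$, and $p>1$.
\item[(II)] Assumption~\ref{Ass: Geometry} holds and $p=q=1$. The constants in Definition~\ref{Def: Pq} are those of Proposition~\ref{Prop: P1}, and implicit constants may also depend on $\sigma$.
\end{enumerate}
The operators will depend only on $\Omega$, $D$, and $\theta$.
\end{agreement}

\subsection*{Polynomial fitting of all degrees}
Let $B$ be admissible and not thin. Let $H_B$ be the subset of $B\cap\Omega$ on which $\dG$ is at least a fixed median of $\dG|_{B\cap\Omega}$; if $\Gamma=\emptyset$, this is all of $B\cap\Omega$. Then $|H_B|\geq\theta|B|/2$. The set on which $\dG$ is at most the median has measure at least $\theta|B|/2$ as well. In situation~(II), Lemma~\ref{Lem: Porosity} therefore gives
\begin{align}\label{Eq: HB}
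\dG\gtrsim r_B\text{ on }H_B\qquad(r_B\leq r_0).
\end{align}
Put $[f]_B\coloneqq|B|^{-1}\int_{H_B}|f|$, and put $[f]_B\coloneqq0$ for thin balls. Let $\Pi^m_Bf\in\PP_m$ be defined by $\int_{H_B}(f-\Pi_B^mf)P=0$ for all $P\in\PP_m$. The Remez inequality~\cite{BG} implies $\sup_B|P|^2\leq C(d,m,\theta)|B|^{-1}\int_{H_B}|P|^2$ for $P\in\PP_m$. Expanding in an orthonormal basis of $\PP_m\subseteq\L^2(H_B)$, we find
\begin{align}\label{Eq: Projection}
\sup_B|\Pi^m_Bf|\leq C(d,m,\theta)[f]_B.
\end{align}
To compensate for the growth of this constant in $m$, we read off the coefficients of degree $m$ on a much larger ball than those of lower degree.

\begin{lemma}\label{Lem: Polynomials}
There are numbers $1=R_0<R_1<\cdots$ and $L_0,L_1,\ldots$, depending only on $d$ and $\theta$, with $R_m\geq\max(2,L_m)$ for $m\geq1$, such that the following holds. For each admissible ball $B$ there are linear maps $\Delta^m_B:\L^1(R_mB\cap\Omega)\to\PP_m$ which satisfy, with $T^m_B\coloneqq\sum_{i=0}^m\Delta^i_B$,
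\begin{enumerate}
\item[(i)] $\sup_B|\nabla^j\Delta^m_Bf|\leq L_mR_m^{-m}r_B^{-j}[f]_{R_mB}$ for all $j\geq0$;
\item[(ii)] $\Delta^m_B$ vanishes on $\PP_{m-1}$;
\item[(iii)] if $R_0B,\dots,R_mB$ are all active, then $T^m_B$ is the identity on $\PP_m$, and otherwise $\Delta^m_B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $T_B^{-1}\coloneqq0$. If $R_0B,\dots,R_mB$ are all active, put
\[
\Delta^m_B\coloneqq(\mathrm{Id}-T_B^{m-1})\Pi^m_{R_mB},
\]
and otherwise put $\Delta^m_B\coloneqq0$. Then (ii) and (iii) follow by induction, whatever the choice of $R_m$. For $m=0$, (i) is~\eqref{Eq: Projection}.

Let $m\geq1$, suppose that $R_i$ and $L_i$ have been chosen for $i<m$, and let $R_m>R_{m-1}$ be arbitrary for the moment. We may assume that $R_0B,\dots,R_mB$ are active, where $B=\B(x,r)$. Expand $\Pi^m_{R_mB}f$ around $x$ and let $P$ be its homogeneous part of degree $m$. By (iii) for $m-1$ we have $\Delta^m_Bf=P-T_B^{m-1}P$. By~\eqref{Eq: Projection} and equivalence of norms on $\PP_m$,
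\[
|P(y)|\leq C\Bigl(\frac{|y-x|}{R_mr}\Bigr)^m[f]_{R_mB}\qquad(y\in\IR^d),
\]
with $C=C(d,m,\theta)$. Using (i) for $i<m$, we get
\[
\sup_B|\Delta_B^mf|\leq\Bigl(1+\sum_{i<m}L_i\Bigr)\sup_{R_{m-1}B}|P|\leq C\Bigl(1+\sum_{i<m}L_i\Bigr)R_{m-1}^mR_m^{-m}[f]_{R_mB}.
\]
Equivalence of norms now gives (i) for all $j$, with a constant $L_m$ that does not depend on $R_m$. Finally, choose $R_m\coloneqq\max(2R_{m-1},L_m)$.
\end{proof}

\subsection*{Construction of the operators}
For $n\geq0$ let $\BB_n$ consist of the balls of radius $2^{2-n}$ centered at the points of a maximal $2^{-n}$-separated subset of $\Omega$. We call $n$ their \emph{generation}. For $R\geq1$ the balls $RB$, $B\in\BB_n$, have overlap $\lesssim R^d$. The balls $\frac34B$ cover $N_{2^{1-n}}(\Omega)$, so there are $\phi_B\in\C_c^\infty(B)$ with $\sum_{B\in\BB_n}\phi_B=1$ on that set. Let $\chi_n$ be smooth, equal to $1$ on $N_{2^{-n}}(\Omega)$, and supported in $N_{2^{1-n}}(\Omega)$. We arrange that $|\nabla^j\phi_B|+|\nabla^j\chi_n|\leq C(d,j)2^{nj}$ for all $j$, and we put
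\[
\varphi_B\coloneqq(\chi_n-\chi_{n+1})\phi_B\qquad(B\in\BB_n).
\]
Then
\begin{align}\label{Eq: Support}
r_B/8\leq\dist(y,\Omega)<r_B/2\qquad(y\in\supp\varphi_B).
\end{align}
So these supports have bounded overlap and are locally finite in $\IR^d\setminus\cl\Omega$. Let $\WW$ be the family of active balls $B\in\bigcup_n\BB_n$ with $\varphi_B\neq0$. For such a ball, \eqref{Eq: Support} shows that $B\setminus\Omega$ contains a ball of radius $r_B/16$. Since $B$ is active, it follows that
\begin{align}\label{Eq: Near Gamma}
2B\cap\Gamma\neq\emptyset\qquad(B\in\WW).
\end{align}
Writing $f\one_\Omega$ for the zero extension of $f$, we define
\[
E_mf\coloneqq f\one_\Omega+\sum_{B\in\WW}\varphi_BT^m_Bf,\qquad Ef\coloneqq\lim_{m\to\infty}E_mf.
\]
For $f\in\L^1(\Omega)+\L^\infty(\Omega)$ the limit exists pointwise by Lemma~\ref{Lem: Polynomials}~(i). Thus $E_m$ and $E$ are extension operators.

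\subsection*{Exterior estimates}
For $R\geq1$ put $G_Rf\coloneqq\sum_{B\in\WW}\Theta(f,RB)\one_{\supp\varphi_B}$.

\begin{lemma}\label{Lem: Packing}
If $(k,p)\neq(0,1)$ and $f\in\W^{k,p}_D(\Omega)$, then $\|G_Rf\|_{\L^p(\IR^d)}\lesssim R\|f\|_{\W^{k,p}(\Omega)}$, with a constant independent of $R$.
\end{lemma}

\begin{proof}
In situation~(I) we have $G_Rf\lesssim f^\sharp_\infty$, and Proposition~\ref{Prop: Maximal} applies. In situation~(II) we estimate $\sum_{B\in\WW}|B|\Theta(f,RB)$. The balls with $Rr_B>r_0/2$ belong to $\lesssim1+\log R$ generations. They satisfy $\Theta(f,RB)\lesssim\av{f}_{1,RB}$, so each generation contributes $\lesssim\|f\|_{\L^1(\Omega)}$. For the other balls, the weighted form of~\eqref{Eq: Theta} gives
\[
|B|\Theta(f,RB)\lesssim R^{-d}\int_{3\kappa RB\cap\Omega}|\nabla^kf|\frac{\dG}{Rr_B}.
\]
By~\eqref{Eq: Near Gamma}, $\dG\leq5\kappa Rr_B$ on the domain of integration. The factor $R^{-d}$ compensates for the overlap within one generation. At each point, the sum of $\dG/(Rr_B)$ over the relevant generations is geometric and at most $10\kappa$.
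\end{proof}

\begin{proposition}\label{Prop: Exterior}
Let $0\leq j\leq k\leq m$ and $f\in\W^{k,p}_D(\Omega)$. Then, with a constant independent of $m$,
\[
\Bigl\|\sum_{B\in\WW}|\nabla^j(\varphi_B\Delta^m_Bf)|\Bigr\|_{\L^p(\IR^d)}\lesssim L_mR_m^{k+1-m}\|f\|_{\W^{k,p}(\Omega)}.
\]
\end{proposition}

\begin{proof}
Take $\Lambda=1$. By Lemma~\ref{Lem: Polynomials}~(ii), subtracting an element of $\PP_{k-1}$ from $f$ does not change $\Delta_B^mf$. So Lemma~\ref{Lem: Polynomials}~(i), the Leibniz rule, and $r_B\leq4$ give
\[
|\nabla^j(\varphi_B\Delta^m_Bf)|\lesssim L_mR_m^{-m}r_B^{-k}\omega_k(f,R_mB)\leq L_mR_m^{k-m}\Theta(f,R_mB).
\]
Lemma~\ref{Lem: Packing} proves the claim unless $(k,p)=(0,1)$. In that case we only need to consider balls for which $R_mB$ is active, and for them
\[
\|\varphi_B\Delta_B^mf\|_{\L^1(\IR^d)}\lesssim L_mR_m^{-m}R_m^{-d}\int_{H_{R_mB}}|f|.
\]
If $y\in H_{R_mB}$ and $R_mr_B\leq r_0$, then $\dG(y)\simeq R_mr_B$ by~\eqref{Eq: HB} and~\eqref{Eq: Near Gamma}. Hence a given $y$ lies in $H_{R_mB}$ for balls of $\lesssim1+\log R_m$ generations in total, and for $\lesssim R_m^d$ balls of each generation. Summation over $B$ finishes the proof.
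\end{proof}

\section{Conclusion of the proofs}\label{Sec: Conclusion}

\noindent We still have to show that $E_mf$ is weakly differentiable across $\bd\Omega$, which may have positive measure. We do this by stopping the construction at a finite generation. Agreement~\ref{Ag: Situations} applies to the next two propositions.

\begin{proposition}\label{Prop: Finite order}
Let $0\leq k\leq m$. Then $E_m$ maps $\W^{k,p}_D(\Omega)$ boundedly into $\W^{k,p}_D(\IR^d)$. In situation~\emph{(I)}, $F=E_mf$ satisfies~\eqref{Eq: Local} for $\ell\leq k$.
\end{proposition}

\begin{proof}
Constants may depend on $m$ in this proof. By Proposition~\ref{Prop: Exterior}, $E_m$ is bounded from $\L^p(\Omega)$ to $\L^p(\IR^d)$. For $f\in\W^{k,p}_D(\Omega)$ and $N\geq1$ define the smooth functions
\[
S_Nf\coloneqq\chi_N\sum_{B\in\BB_N}\phi_BT^m_Bf,\qquad F_N\coloneqq S_Nf+\sum_{n<N}\sum_{B\in\BB_n}\varphi_BT^m_Bf.
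\]
Recall that $T^m_B=0$ for inactive $B$.

\textbf{Step 1}: \emph{$F_N\to E_mf$ in $\L^p(\IR^d)$}. The double sum tends to $E_mf-f\one_\Omega$ by Proposition~\ref{Prop: Exterior} with $k=0$ and dominated convergence. The operators $S_N$ are uniformly bounded on $\L^p$, since $|S_Ng(y)|\lesssim\av{g}_{1,\B(y,C2^{-N})}$. So it suffices to show $S_Ng\to g\one_\Omega$ for $g\in\C_c(\Omega)$. For large $N$ and $B\in\BB_N$, the ball $R_mB$ either misses $\supp g$ or lies in $\Omega$. In the first case $T^m_Bg=0$. In the second case $R_0B,\dots,R_mB$ are active, so $T^m_B$ reproduces constants. By uniform continuity, $S_Ng\to g\one_\Omega$ uniformly, and the supports stay in a compact set.

\textbf{Step 2}: \emph{Derivatives of $F_N$}. Let $\ell\leq k$ with $(\ell,p)\neq(0,1)$. Put $R\coloneqq5R_m$, and form $\Theta$, $G_R$, and $f^\sharp_\rho$ with the order $\ell$ and with $\Lambda\coloneqq2R$. Write $F_N=\sum_B\psi_BT^m_Bf$, where $\psi_B\coloneqq\varphi_B$ in the generations $n<N$ and $\psi_B\coloneqq\chi_N\phi_B$ in generation $N$. This sum is locally finite, and $\sum_B\psi_B=\chi_0$.

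Fix $y\in\IR^d$. Either $F_N$ vanishes near $y$, or $y\in\supp\psi_B$ for some active $B$. In the latter case, the boundedly many $B'$ with $y\in\supp\psi_{B'}$ satisfy $r_B/2\leq r_{B'}\leq2r_B$ and hence $R_mB'\subseteq RB$. We claim that
\begin{align}\label{Eq: Pointwise}
|\nabla^\ell F_N(y)|\lesssim\Theta(f,RB).
\end{align}
If $RB$ is of zero type, this follows from Lemma~\ref{Lem: Polynomials}~(i) and the Leibniz rule. Otherwise $r_B<1$, so $\chi_0=1$ on $B$, and all balls $R_iB'$ with $i\leq m$ are active. For $P\in\PP_{\ell-1}$, Lemma~\ref{Lem: Polynomials}~(iii) then gives $F_N-P=\sum_{B'}\psi_{B'}T^m_{B'}(f-P)$ near $y$. Hence $|\nabla^\ell F_N(y)|\lesssim r_B^{-\ell}\av{f-P}_{1,RB}$, and~\eqref{Eq: Pointwise} follows again.

If $B$ has generation less than $N$, then $B\in\WW$. If it has generation $N$ and $N$ is large, we use~\eqref{Eq: Theta}. Thus
\[
|\nabla^\ell F_N|\lesssim G_Rf+g_N,\qquad g_N(y)\coloneqq\av{\nabla^\ell f}_{q,\B(y,C2^{-N})}.
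\]

\textbf{Step 3}: \emph{Passage to the limit}. Since $p\geq q$, we have $g_N\to|\nabla^\ell f|\one_\Omega$ in $\L^p(\IR^d)$. For $|\alpha|=\ell$ and $\zeta\in\C_c^\infty(\IR^d)$, Steps~1 and~2 give
\[
\Bigl|\int_{\IR^d}E_mf\,\partial^\alpha\zeta\Bigr|\lesssim\int_{\IR^d}\bigl(G_Rf+|\nabla^\ell f|\one_\Omega\bigr)|\zeta|.
\]
The weight on the right belongs to $\L^p$ by Lemma~\ref{Lem: Packing}. By the Riesz representation and Radon--Nikodym theorems, $\partial^\alpha E_mf$ is a function, and
\begin{align}\label{Eq: Final pointwise}
|\nabla^\ell E_mf|\lesssim G_Rf+|\nabla^\ell f|\one_\Omega\qquad\text{almost everywhere.}
\end{align}
So $E_m$ is bounded from $\W^{k,p}_D(\Omega)$ to $\W^{k,p}(\IR^d)$.

\textbf{Step 4}: \emph{Boundary condition and locality}. By~\eqref{Eq: Support}, the value of $E_mf$ at $y\notin\cl\Omega$ depends only on the values of $f$ in $\B(y,16R_m\dist(y,\Omega))$. If $f\in\C^\infty_D(\Omega)\cap\W^{k,p}(\Omega)$, then $E_mf$ therefore vanishes on some $N_t(D)$ and belongs to $\W^{k,p}_D(\IR^d)$. By density, the latter holds for all $f\in\W^{k,p}_D(\Omega)$.

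Finally, let $x\in\bd\Omega$. By~\eqref{Eq: Support} we have $G_Rf\lesssim f^\sharp_{8Rr}$ on $\B(x,r)$. In situation~(I), estimate~\eqref{Eq: Local} now follows from~\eqref{Eq: Final pointwise} and Proposition~\ref{Prop: Maximal}.
\end{proof}

\begin{proposition}\label{Prop: Sufficiency}
For every $k\geq0$, the operator $E$ is bounded from $\W^{k,p}_D(\Omega)$ to $\W^{k,p}_D(\IR^d)$, and $E_m\to E$ in operator norm.
\end{proposition}

\begin{proof}
Let $m>k$. By Proposition~\ref{Prop: Exterior} and dominated convergence, the series of test functions $(E_m-E_{m-1})f=\sum_{B\in\WW}\varphi_B\Delta^m_Bf$ converges in $\W^{k,p}(\IR^d)$. As $L_m\leq R_m$, we get $\|E_m-E_{m-1}\|\lesssim R_m^{k+2-m}$. This is summable in $m$ because $R_m\geq2$. Together with Proposition~\ref{Prop: Finite order}, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Geometric}]
By Proposition~\ref{Prop: P1}, conditions $(\mathrm P^*_1)$ and $(\mathrm P_1)$ hold with the same constants. Construct $E$ with the corresponding $\theta$. Apply Proposition~\ref{Prop: Sufficiency} in situation~(I) with $q=1$ if $p>1$, and in situation~(II) if $p=1$.
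\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Characterization}]
Propositions~\ref{Prop: Finite order} and~\ref{Prop: Sufficiency} show that (a) implies (c). Clearly, (c) implies (b), and (b) implies (d).

\textbf{Step 1}: \emph{(b) implies (a)}. An admissible ball of radius $r$ lies either in $\Omega$ or in a ball of radius $2r$ centered at one of its points on $\bd\Omega$. With $\kappa\coloneqq2C+1$ and $r_0\coloneqq1/(2C)$ we thus have
\[
\|\nabla^\ell F\|_{\L^q(B)}\leq C\|\nabla^\ell f\|_{q,\kappa B}\qquad(\ell=0,1)
\]
for all admissible $B$ of radius $r\leq r_0$. Let $c$ be the mean of $F$ over $\kappa^{-1}B$. Poincar\'e's inequality on $B$ gives $\|f-c\|_{q,B}\leq C'r\|\nabla f\|_{q,\kappa B}$ with $C'=C'(d,q,C)$, which is~\eqref{P}. The case $\ell=0$ on $\kappa^{-1}B$ gives $|c||\kappa^{-1}B|^{1/q}\leq C\|f\|_{q,B}$. If $|B\cap\Omega|\leq\theta|B|$, it follows that
\[
\|f\|_{q,B}\leq C'r\|\nabla f\|_{q,\kappa B}+C(\theta\kappa^d)^{1/q}\|f\|_{q,B}.
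\]
For small $\theta$ this is~\eqref{F}.

\textbf{Step 2}: \emph{(d) implies (a) if $q>d$}. For $D=\emptyset$ compare~\cite{Koskela,GIZ}. In this step implicit constants do not depend on $\kappa$, $\theta$, and $r_0$, which are yet to be chosen. By the open mapping theorem and Morrey's inequality, each continuous $u\in\W^{1,q}_D(\Omega)$ satisfies
\begin{align}\label{Eq: Morrey}
|u(y)|+\frac{|u(y)-u(z)|}{|y-z|^{1-d/q}}\lesssim\|u\|_{\W^{1,q}(\Omega)}\qquad(y,z\in\Omega,\ y\neq z).
\end{align}
By density it suffices to consider $f\in\C^\infty_D(\Omega)\cap\W^{1,q}(\Omega)$. Let $\kappa\geq2$, and let $B$ be admissible with radius $r\leq r_0\leq1/\kappa$.

For $y,z\in B\cap\Omega$ put $a\coloneqq|f(y)-f(z)|$, and let $\tau$ be the truncation to the interval between $f(y)$ and $f(z)$. Apply~\eqref{Eq: Morrey} to $u\coloneqq\chi\cdot(\tau\circ f-\tau(0))$, where $\chi$ is a cutoff from $B$ to $\kappa B$ with $|\nabla\chi|\lesssim1/(\kappa r)$. This gives
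\[
a\lesssim r^{1-d/q}\|\nabla f\|_{q,\kappa B}+\kappa^{d/q-1}a.
\]
Fix $\kappa$ so large that the last term can be absorbed. Then the oscillation of $f$ on $B\cap\Omega$ is $\lesssim r^{1-d/q}\|\nabla f\|_{q,\kappa B}$, which proves~\eqref{P}.

Now let $|B\cap\Omega|\leq\theta|B|$. Pick $y\in\frac12B\cap\Omega$ and put $a\coloneqq|f(y)|$ and $u\coloneqq\chi\min(|f|,a)$, where $\chi$ is a cutoff from $\frac12B$ to $B$. If $r_0$ is small, then $u$ has a zero in $2B\cap\Omega$. Indeed, otherwise $\Omega$ would miss $2B\setminus B$ and $D$ would miss $2B$. Then $\one_{B\cap\Omega}\in\C^\infty_D(\Omega)$, and~\eqref{Eq: Morrey} would give $1\lesssim|B|^{1/q}$. Applying~\eqref{Eq: Morrey} to $y$ and such a zero, we obtain
\[
a\lesssim r^{1-d/q}\|\nabla f\|_{q,B}+\theta^{1/q}a.
\]
For small $\theta$ the last term can be absorbed. Combined with the bound on the oscillation, this proves~\eqref{F}.
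\end{proof}

\begin{thebibliography}{99}

\bibitem{Bechtel} S.~Bechtel, \emph{The extension problem for fractional Sobolev spaces with a partial vanishing trace condition}, Arch. Math. \textbf{117} (2021), 79--85.

\bibitem{BBHT} S.~Bechtel, R.~M.~Brown, R.~Haller-Dintelmann, and P.~Tolksdorf, \emph{Extendability of functions with partially vanishing trace}, Ann. Inst. Fourier \textbf{76} (2026), 291--339; arXiv:1910.06009.

\bibitem{BS} J.~Bj\"orn and N.~Shanmugalingam, \emph{Poincar\'e inequalities, uniform domains and extension properties for Newton--Sobolev functions in metric spaces}, J. Math. Anal. Appl. \textbf{332} (2007), 190--208.

\bibitem{BMMM} K.~Brewster, D.~Mitrea, I.~Mitrea, and M.~Mitrea, \emph{Extending Sobolev functions with partially vanishing traces from locally $(\eps,\delta)$-domains and applications to mixed boundary problems}, J. Funct. Anal. \textbf{266} (2014), 4314--4421.

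\bibitem{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Math. USSR Izv. \textbf{7} (1973), 345--356.

\bibitem{Calderon} A.~P.~Calder\'on, \emph{Lebesgue spaces of differentiable functions and distributions}, Proc. Sympos. Pure Math. \textbf{4} (1961), 33--49.

\bibitem{DD} I.~Drelichman and R.~G.~Dur\'an, \emph{Improved Poincar\'e inequalities with weights}, J. Math. Anal. Appl. \textbf{347} (2008), 286--293.

\bibitem{EHR} M.~Egert, R.~Haller-Dintelmann, and J.~Rehberg, \emph{Hardy's inequality for functions vanishing on a part of the boundary}, Potential Anal. \textbf{43} (2015), 49--78.

\bibitem{EB} S.~Eriksson-Bique, \emph{Alternative proof of Keith--Zhong self-improvement and connectivity}, arXiv:1610.02129.

\bibitem{FKM} R.~L.~Frank, P.~Koskela, and R.~Mishra, \emph{Sobolev extensions, interpolation inequalities and consequences}, arXiv:2606.17738.

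\bibitem{GIZ} M.~Garc\'ia-Bravo, T.~Ikonen, and Z.~Zhu, \emph{Extensions and approximations of Banach-valued Sobolev functions}, arXiv:2208.12594.

\bibitem{GR} M.~Garc\'ia-Bravo and T.~Rajala, \emph{Extension properties of planar subsets supporting a weak $(1,1)$-Poincar\'e inequality}, arXiv:2609.07790.

\bibitem{GP} F.~W.~Gehring and B.~P.~Palka, \emph{Quasiconformally homogeneous domains}, J. Analyse Math. \textbf{30} (1976), 172--199.

\bibitem{HKT} P.~Haj\l asz, P.~Koskela, and H.~Tuominen, \emph{Sobolev embeddings, extensions and measure density condition}, J. Funct. Anal. \textbf{254} (2008), 1217--1234.

\bibitem{Hurri} R.~Hurri-Syrj\"anen, \emph{An improved Poincar\'e inequality}, Proc. Amer. Math. Soc. \textbf{120} (1994), 213--222.

\bibitem{Jones} P.~W.~Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

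\bibitem{KZ} S.~Keith and X.~Zhong, \emph{The Poincar\'e inequality is an open ended condition}, Ann. of Math. (2) \textbf{167} (2008), 575--599.

\bibitem{Koskela} P.~Koskela, \emph{Extensions and imbeddings}, J. Funct. Anal. \textbf{159} (1998), 369--383.

\bibitem{MM} R.~Mishra and K.~Mohanta, \emph{How to recognise extension domains}, arXiv:2604.23598.

\bibitem{Rogers} L.~G.~Rogers, \emph{Degree-independent Sobolev extension on locally uniform domains}, J. Funct. Anal. \textbf{235} (2006), 619--665.

\bibitem{Shvartsman} P.~Shvartsman, \emph{Local approximations and intrinsic characterization of spaces of smooth functions on regular subsets of $\IR^n$}, Math. Nachr. \textbf{279} (2006), 1212--1241.

\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Wannebo} A.~Wannebo, \emph{Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{109} (1990), 85--95.

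\end{thebibliography}

\end{document}
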